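# Finite-time blow-up for the Korteweg–de Vries equation with a second-order Neumann boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real solutions of the Korteweg–de Vries equation on the half-line are constructed which satisfy the homogeneous condition $u_{xx}(0,t)=0$ and whose $L^2$ norm becomes infinite in finite time. The initial data can be taken in $H^s$ for any given $s<1$ and, in the absence of a transport term, arbitrarily small. The rate and the profile of the blow-up are found. The construction also applies on a finite interval, with two homogeneous boundary conditions and one small boundary input. It gives a negative answer, for $0\le s<1$, to the global well-posedness question of Capistrano-Filho, Sun and Zhang for both model problems in which $u_{xx}(0,t)$ is prescribed.

## 1 Introduction

Capistrano-Filho, Sun and Zhang [1] proved local well-posedness in $H^s(0,L)$, $s\ge0$, of the Korteweg–de Vries equation
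$$u_t+cu_x+uu_x+u_{xxx}=0 \tag{1.1}$$
with $c=1$ for four classes of boundary conditions. The model boundary operators of these classes are
$$\begin{aligned}
\mathcal B_1u&=(u(0),\,u(L),\,u_x(L)), & \mathcal B_2u&=(u(0),\,u_x(L),\,u_{xx}(L)),\\
\mathcal B_3u&=(u_{xx}(0),\,u(L),\,u_x(L)), & \mathcal B_4u&=(u_{xx}(0),\,u_x(L),\,u_{xx}(L)).
\end{aligned}$$
The datum for $\partial_x^ku$ is taken in the natural space $H^{(s+1-k)/3}(0,T)$. Global existence is known for $\mathcal B_1$ [2]. In the other cases the $L^2$ balance contains a cubic boundary term, and it is asked in [1, Section 4] and in the review [3] whether solutions are global or can blow up. For $\mathcal B_2$ the question goes back to Colin and Ghidaglia, and global existence is known for small data [4]. The Neumann problem $\mathcal B_4$ was studied in [5].

The same difficulty occurs on the half-line $x>0$ under the condition
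$$u_{xx}(0,t)=0, \tag{1.2}$$
which is the homogeneous case of the second Neumann problem of [6]. Here, formally,
$$\frac{d}{dt}\int_0^\infty u^2\,dx=-u_x(0,t)^2+cu(0,t)^2+\frac23u(0,t)^3 .$$
Our aim is to prove that the cubic term does cause blow-up.

For every $c\in\mathbb R$, $a>0$ and $s<1$ we construct an $H^s$ solution of (1.1), (1.2) such that $(T-t)u\to(a-x)_+$ in $L^2$ at a finite time $T$. It is unique and depends continuously on its initial value before that time. On a finite interval we obtain the same behaviour for $\mathcal B_3$ and $\mathcal B_4$. The only nonzero boundary datum is then $u_x(L,t)$, and it is arbitrarily small in $H^{s/3}$. We do not settle the case $s\ge1$, the fully homogeneous problems on an interval, or the problem $\mathcal B_2$.

Nonexistence of global solutions for certain boundary problems for KdV was proved by Pohozaev [7] with test functions. For our conditions, the time derivative of $\int\varphi u$ contains the quadratic terms $\frac12\int\varphi'u^2-\frac12[\varphi u^2]$, which cannot all have one sign. To our knowledge, no blow-up result was known for these problems.

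We solve the equation backwards from the singular time and use compactness, following Merle [8] and Martel [9]. An iteratively refined profile was combined with this method in [10]. Oh and Pasqualotto [11] used Burgers profiles, with dispersion as a perturbation, to obtain gradient blow-up for weakly dispersive equations. Our profile is unbounded, and this allows it to dominate third-order dispersion. It does not satisfy (1.2). However, in reversed time the boundary term of the energy identity is strongly dissipative, and the defect can be removed at a finite cost.

All functions are real and $\|\cdot\|$ is the $L^2$ norm in $x$. We fix $c\in\mathbb R$, $a>0$ and $p>2$, and put $\nu=1/p$. Unless otherwise indicated, constants depend only on these numbers and on Sobolev exponents. The time $T\le1$ satisfies $|c|T\le a/8$ and will be decreased finitely many times. In Sections 2–5 we work with
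$$v(x,t)=u(a-x,T-t),\qquad x\le a,\quad 0<t\le T, \tag{1.3}$$
which solves the same equation (1.1) and is singular at $t=0$.

The approximate solution is built in Section 2. Section 3 contains the energy inequality, and Section 4 uses it to obtain an exact solution. Regularity at spatial infinity is treated in Section 5. The half-line theorem is given in Section 6, with its stability part deferred to Section 7. Section 8 covers the finite interval.

## 2 The Burgers profile and its corrections

Define $r=r(x,t)>0$, $j$ and $\delta$ by
$$x-ct=tr^{-p}-r,\qquad j=\frac1{1+ptr^{-p-1}}\in(0,1),\qquad \delta=r^{p-2}(1-j).$$
In the coordinates $(r,t)$ we have $\partial_x=-j\partial_r$. The time derivative at fixed $r$ is
$$D=\partial_t+(c+r^{-p})\partial_x .$$
In particular, $U_0=r^{-p}$ solves the Burgers equation $DU_0=0$. Direct computation gives
$$r\partial_rj=(p+1)j(1-j),\qquad Dj=-pr^{-p-1}j^2=-\frac{j(1-j)}t, \tag{2.1}$$
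$$\partial_xU_0=pr^{-p-1}j=\frac{1-j}t,\qquad \partial_x^2U_0=p(p+1)r^{-p-2}j^3 . \tag{2.2}$$

Let $\mathcal P(\alpha,k,n)$ be the space of functions $r^{-\alpha}j^k\delta^nP(j)$, where $P$ is a polynomial. The three indices add under multiplication. By (2.1), the operator $tD$ preserves this space, and $\partial_x$ maps it into $\mathcal P(\alpha+1,k+1,n)$.

**Statement 2.1.** *There are $U_n\in\mathcal P(p,1,n)$, $n\ge1$, such that for every $N\ge1$ the sum $W=U_0+\dots+U_N$ satisfies*
$$W_t+(c+W)W_x+W_{xxx}\in\sum_{n=N}^{2N-1}\mathcal P(p+3,3,n). \tag{2.3}$$

*Proof.* We solve successively
$$DU_n+U_n\partial_xU_0=-F_n,\qquad F_n=\partial_x^3U_{n-1}+\sum_{i=1}^{n-1}U_i\partial_xU_{n-i}. \tag{2.4}$$
We have $\partial_x^3U_i\in\mathcal P(p+3,3,i)$ for $i\ge0$. Since $r^{-2p-1}\delta=r^{-p-3}(1-j)$, we also have
$$U_i\partial_xU_k\in\mathcal P(2p+1,3,i+k)\subset\mathcal P(p+3,3,i+k-1),\qquad i,k\ge1 .$$
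By induction, therefore, $F_n=r^{-p-3}j^3\delta^{n-1}P(j)$ for some polynomial $P$.

Put $U_n=r^{-p+n(p-2)}jA(j)$. By (2.1) and (2.2), equation (2.4) becomes
$$pA'(j)=(1-j)^{n-1}P(j).$$
Its solution with $A(1)=0$ is divisible by $(1-j)^n$, so $U_n\in\mathcal P(p,1,n)$.

The terms remaining in (2.3) are $\partial_x^3U_N$ and the products $U_i\partial_xU_k$ with $1\le i,k\le N$ and $i+k>N$. They belong to the stated spaces. ∎

Fix $N$ with $N(p-2)/(p+1)\ge4$. Take a smooth function $\vartheta$ equal to $0$ for $x\le-a/2$ and to $1$ for $x\ge-a/4$. Set
$$U=\vartheta W,\qquad V=c+U,\qquad E=U_t+VU_x+U_{xxx},\qquad g(t)=U_{xx}(a,t).$$

**Statement 2.2.** *If $T$ is small, then for $x\le a$ and $0<t\le T$,*
$$|U|+|U_x|+t|U_t|\lesssim t^{-1},\qquad U_x\ge-C,\qquad |E|+|E_t|\lesssim1, \tag{2.5}$$
$$V(a,t)\ge\frac a{2t},\qquad |g|+t|g'|\lesssim t^{\nu-1}. \tag{2.6}$$
*Moreover, $tU\to x_+$ in $L^2(-\infty,a)$ as $t\to0$.*

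*Proof.* For $-a/2\le x\le-a/4$ we have $r\ge a/8$. By the implicit function theorem, $W$ is smooth there up to $t=0$. It remains to consider $-a/4\le x\le a$, where $U=W$.

In this region the defining equation for $r$ gives $t^\nu\lesssim r\lesssim1$. Also
$$\delta\le\min(r^{p-2},\,ptr^{-3})\lesssim t^{(p-2)/(p+1)} .$$
We have
$$W=r^{-p}(1+O(\delta)),\qquad W_x=\frac{1-j}t(1+O(\delta))\ge0 .$$
Together with $\partial_t=D-(c+r^{-p})\partial_x$, this proves the bounds on $U$. By (2.3),
$$|E|+|E_t|\lesssim t^{-1}r^{-p-4}\delta^N\lesssim t^{-4}\delta^N\lesssim1 .$$

At $x=a$ we have $tr^{-p}=a-ct+r\ge7a/8$. This gives the bound on $V(a,t)$, and also $r\lesssim t^\nu$ and $j\lesssim r$. By (2.2), $W_{xx}$ is a sum of elements of the spaces $\mathcal P(p+2,3,n)$. Hence at $x=a$
$$|W_{xx}|+|tDW_{xx}|+|W_{xxx}|\lesssim r^{1-p}\lesssim t^{\nu-1},$$
and (2.6) follows.

Finally, $tr^{-p}=x-ct+r$ tends to $x_+$ for every $x\ne0$. Dominated convergence completes the proof. ∎

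## 3 Boundary terms in the energy identity

Let $I=(-\ell,a)$. At the left end we impose $\partial_x^mf(-\ell)=0$, where either $m=0$ and $\ell\ge a$, or $m=2$ and $\ell=a$. Put
$$\omega=e^{x-a},\qquad \|f\|_*^2=\int_I\omega f^2\,dx .$$
Dividing $I$ into intervals of length between $a$ and $2a$, we obtain from the usual interpolation inequalities, uniformly in $\ell$,
$$\sup_I\omega f^2\lesssim\|f\|_*\big(\|f\|_*+\|f_x\|_*\big), \tag{3.1}$$
$$\|\partial_x^if\|_*\lesssim\|f\|_*^{1-i/k}\|\partial_x^kf\|_*^{i/k}+\|f\|_*,\qquad 0<i<k. \tag{3.2}$$

Suppose that
$$f_t+f_{xxx}+(Vf+Q)_x=H. \tag{3.3}$$
For any coefficient $V$ and any weight $\varphi(x)$ we then have the identity
$$\begin{aligned}
\partial_t(\varphi f^2)&+\partial_x\big(2\varphi ff_{xx}-\varphi f_x^2-2\varphi'ff_x+(\varphi''+\varphi V)f^2+2\varphi fQ\big)+3\varphi'f_x^2\\
&=(\varphi'''+\varphi'V-\varphi V_x)f^2+2(\varphi f)_xQ+2\varphi fH .
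\end{aligned} \tag{3.4}$$
This is Kato's smoothing identity [12], with the divergence retained. When $Q=f^2/2$,
$$2(\varphi f)_xQ=\tfrac23\varphi'f^3+\tfrac13(\varphi f^3)_x . \tag{3.5}$$

**Statement 3.1.** *Let $V=c+U$, and let $\varphi=\omega$ or $\varphi=1+\varepsilon\omega$ with $0<\varepsilon\le1$. If $f$ is a smooth solution of (3.3) with $f_x(a)=\partial_x^mf(-\ell)=0$, then*
$$\begin{aligned}
\frac d{dt}\int_I\varphi f^2&+3\int_I\varphi'f_x^2+\frac a{2t}f(a)^2+\frac12(\varphi f_x^2)(-\ell)\\
&\le\int_I(C\varphi+\varphi'V)f^2+2\int_I\big((\varphi f)_xQ+\varphi fH\big)\\
&\quad+C|f(a)|\big(|f_{xx}(a)|+|Q(a)|\big)+C|f(-\ell)|\big(|f(-\ell)|+|Q(-\ell)|\big).
\end{aligned}$$

*Proof.* Integrate (3.4) and use $V_x\ge-C$. At $x=a$ use $\varphi\ge1$, $\varphi''\ge0$ and (2.6). At $x=-\ell$ use $V=c$ and $2\varphi'|ff_x|\le\frac12\varphi f_x^2+2\varphi f^2$. ∎

The last term vanishes for $m=0$. Thus the values of $f$ needed on the right are taken only at $x=\pm a$, where (3.1) applies uniformly in $\ell$.

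## 4 The backward solution

We seek $v=U+\rho$, where
$$\rho_t+\rho_{xxx}+\big(V\rho+\tfrac12\rho^2\big)_x=-E,\qquad \rho_x(a,t)=0,\qquad \rho_{xx}(a,t)=-g(t). \tag{4.1}$$
Then $v$ solves (1.1) and $v_{xx}(a,t)=0$. The condition on $\rho_x$ is auxiliary. We may impose it because the equation takes two conditions at a right endpoint.

**Statement 4.1.** *Consider (4.1) either on $I=(-\infty,a)$, or on $I=(-a,a)$ with $\partial_x^m\rho(-a,t)=0$ and $m\in\{0,2\}$. For small $T$ there is a solution which belongs to $C((0,T];C^2(K))$ for every compact interval $K\subset\overline I$ and satisfies*
$$\|\rho(t)\|^2+\int_0^t\|\rho_x\|_*^2\,d\tau\lesssim t^{2\nu}, \tag{4.2}$$
$$t^3\big(\|\rho_t(t)\|_*^2+\|\rho_{xxx}(t)\|_*^2\big)+\int_0^t\tau^3\|\rho_{tx}\|_*^2\,d\tau\lesssim t^{2\nu}. \tag{4.3}$$
*On the finite interval, the trace $q(t)=\rho_x(-a,t)$ satisfies*
$$\int_0^t\big(q^2+\tau^3q'^2\big)\,d\tau\lesssim t^{2\nu}. \tag{4.4}$$

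*Proof.* **1) Approximation.** Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\chi_n(t)=\chi(nt)$. Consider (4.1) on $(-\ell,a)$ with the left boundary condition of Section 3. Replace $E,g$ by $\chi_nE,\chi_ng$, and require $\rho=0$ for $t\le1/n$.

We use the following linear result, found in [13, Section 2] for $m=0$ and in [5, Section 2] for $m=2$. With homogeneous boundary conditions, the equation $f_t+f_{xxx}=H$ has a unique mild solution in $Z=C_tL^2_x\cap L^2_tH^1_x$, and on time intervals $[t_0,t_0+\tau]$, $\tau\le1$,
$$\|f\|_Z\le C_\ell\big(\|f(t_0)\|+\|H\|_{L^1_tL^2_x}\big). \tag{4.5}$$
The Sobolev and Hölder inequalities give
$$\|(f_1f_2)_x\|_{L^1_tL^2_x}\le C_\ell\,\tau^{1/4}\|f_1\|_Z\|f_2\|_Z . \tag{4.6}$$
After subtracting a smooth lifting of the boundary datum, contraction gives a solution for as long as its $L^2$ norm stays bounded.

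The data are smooth and vanish near the initial time. Applying (4.5) and (4.6) to successive difference quotients in $t$, which solve linear problems, shows that all time derivatives belong to $Z$. The equation then gives smoothness in $x$. We now estimate this solution uniformly in $n$ and $\ell$.

**2) The first estimate.** Choose $\varepsilon\in(0,1]$ with $\varepsilon\sup t|V|\le\nu$. Put $\varphi=1+\varepsilon\omega$ and $y=\int\varphi\rho^2$. Apply Statement 3.1 with $Q=\rho^2/2$, and use (3.5).

As long as $y\le1$, inequality (3.1) gives, for every $\eta>0$,
$$\int\omega|\rho|^3+|\rho(\pm a)|^3+\rho(\pm a)^2\le\eta\|\rho_x\|_*^2+C_\eta y .$$
The boundary defect is absorbed by the dissipative boundary term:
$$C|\rho(a)g|\le\frac a{4t}\rho(a)^2+C'tg^2,\qquad tg^2\lesssim t^{2\nu-1}.$$
Since $\|E\|^2\lesssim1\le t^{2\nu-1}$, we obtain
$$y'+\varepsilon\|\rho_x\|_*^2+\frac a{4t}\rho(a)^2+\frac12\rho_x(-\ell)^2\le\Big(\frac\nu t+C\Big)y+Ct^{2\nu-1}. \tag{4.7}$$
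It follows that
$$y(t)\lesssim t^\nu\int_0^t\tau^{\nu-1}\,d\tau\lesssim t^{2\nu}.$$
For small $T$ this keeps $y\le1/2$, so the solution exists up to $T$.

Integration of (4.7) now gives (4.2) and the first part of (4.4). It also gives
$$\int_0^tG\,d\tau\lesssim t^{2\nu},\qquad\text{where}\quad G=t^{2\nu-1}+\|\rho_x\|_*^2+t^{-1}\rho(a)^2 . \tag{4.8}$$
Note that $G\ge1$, and that $\sup\omega\rho^2\lesssim G^{1/2}$ by (3.1).

**3) The time derivative.** Put
$$w=\rho_t,\qquad Y=\|w\|_*^2,\qquad \mathcal D=\|w_x\|_*^2+t^{-1}w(a)^2+(\omega w_x^2)(-\ell).$$
The function $w$ solves (3.3) with $Q=\rho w+U_t\rho$ and $H=-(\chi_nE)_t$. We have
$$\|Q\|_*\lesssim\sup\omega^{1/2}|w|+t^{\nu-2},\qquad \|H\|_*\lesssim t^{-1},\qquad |w_{xx}(a)|\lesssim t^{\nu-2}.$$
Apply Statement 3.1 with $\varphi=\omega$. Its boundary terms are controlled by
$$|w(a)|\big(t^{\nu-2}+t^{-2}|\rho(a)|\big)\le\eta t^{-1}w(a)^2+C_\eta t^{-3}G,$$
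$$\big(1+|\rho(\pm a)|\big)w(\pm a)^2\le\eta\|w_x\|_*^2+C_\eta GY .$$
Using (3.1) for the integral containing $Q$, we get, with a fixed $c_0>0$,
$$Y'+c_0\mathcal D\le C(t^{-1}+G)Y+Ct^{-3}G. \tag{4.9}$$

**4) Interpolation.** We claim that for every $\eta>0$,
$$t^2Y\le\eta t^3\mathcal D+C_\eta G. \tag{4.10}$$
Let $P=\rho_{xx}+V\rho+\rho^2/2$, so that $w=-P_x-\chi_nE$. Integration by parts gives
$$Y=-\big[\omega wP\big]_{-\ell}^a+\int(\omega w)_xP-\int\omega w\chi_nE .$$
By step 2,
$$t^2P(a)^2\lesssim G,\qquad t\|P\|_*^2\lesssim t\|\rho_{xx}\|_*^2+G .$$
If $m=0$, the term at $-\ell$ vanishes. If $m=2$, then $P=c\rho+\rho^2/2$ at $-a$, so $P(-a)^2\lesssim G$. Young's inequality and (3.1) therefore yield
$$t^2Y\le\eta t^3\mathcal D+C_\eta\big(t\|\rho_{xx}\|_*^2+G\big). \tag{4.11}$$

Next, by (3.1) and (3.2),
$$\|\rho\rho_x\|_*\le\|\rho\|\sup\omega^{1/2}|\rho_x|\le\tfrac12\|\rho_{xxx}\|_*+C\|\rho_x\|_* .$$
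The equation thus implies
$$\|\rho_{xxx}\|_*\lesssim Y^{1/2}+t^{-1}\big(\|\rho_x\|_*+t^\nu\big). \tag{4.12}$$
Applying (3.2) to $\rho_x$, we find
$$t\|\rho_{xx}\|_*^2\lesssim t\|\rho_x\|_*\big(\|\rho_{xxx}\|_*+\|\rho_x\|_*\big)\lesssim(t^2Y)^{1/2}G^{1/2}+G .$$
Substitution into (4.11) and another use of Young's inequality prove (4.10).

**5) Passage to the limit.** Multiply (4.9) by $t^3$ and use (4.10) with small $\eta$. This gives
$$(t^3Y)'+\tfrac12c_0t^3\mathcal D\le CG\,(t^3Y+1).$$
By (4.8) and Gronwall's lemma,
$$t^3Y+\int_0^t\tau^3\mathcal D\,d\tau\lesssim t^{2\nu}.$$
Moreover, $\|\rho_x\|_*\lesssim t^{2\nu/3}\|\rho_{xxx}\|_*^{1/3}+t^\nu$ by (3.2). So (4.12) gives $\|\rho_{xxx}\|_*\lesssim t^{\nu-3/2}$. This proves (4.3) and (4.4) for the approximate solutions.

Let $n\to\infty$, taking $\ell=a$ for the finite interval, and $\ell=n$, $m=0$ for the half-line. For $t_0>0$ and compact $K$, the solutions are bounded in $L^\infty(t_0,T;H^3(K))$, and their time derivatives are bounded in $L^\infty(t_0,T;L^2(K))$. A diagonal subsequence therefore converges in every $C([t_0,T];C^2(K))$. The limit satisfies the equation and the boundary conditions. The estimates pass to the limit by lower semicontinuity. ∎

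Statement 2.2 and (4.2) show that in both cases
$$t\,v(\cdot,t)\to x_+\quad\text{in }L^2(I)\quad\text{as }t\to0. \tag{4.13}$$

## 5 Regularity at infinity

In this section $I=(-\infty,a)$, and we assume
$$3/4<s<\sigma<2\nu . \tag{5.1}$$
The weight $\omega$ loses information at $-\infty$. We recover it by comparison with an equation on the whole line.

Let $X^{s,b}$ be the Bourgain space with norm $\|\langle\xi\rangle^s\langle\tau-\xi^3\rangle^b\hat f\|_{L^2_{\xi,\tau}}$. Let $1/2<b<b'\le3/4$, and let $\psi\in C_c^\infty(-2,2)$ satisfy $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. We need three known facts. The smoothing and Strichartz estimates of [14], transferred to these spaces, give
$$\sup_x\|f_x\|_{L^2_t}\lesssim\|f\|_{X^{0,b}},\qquad \|f\|_{C_tH^s_x}+\|f_x\|_{L^4_tL^\infty_x}\lesssim\|f\|_{X^{s,b}} . \tag{5.2}$$
The bilinear estimate of [15, Section 2] for $s=0$, together with $\langle\xi_1+\xi_2\rangle\lesssim\langle\xi_1\rangle\langle\xi_2\rangle$, gives
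$$\|(f_1f_2)_x\|_{X^{s,b'-1}}\lesssim\|f_1\|_{X^{s,b}}\|f_2\|_{X^{s,b}} . \tag{5.3}$$
Finally, by [16, Lemma 2.1],
$$\Big\|\psi(t/T)\int_0^te^{-(t-\tau)\partial_x^3}F(\tau)\,d\tau\Big\|_{X^{s,b}}\lesssim T^{b'-b}\|F\|_{X^{s,b'-1}} . \tag{5.4}$$

**Statement 5.1.** *Let $F\in L^2(\mathbb R;H^{\sigma-1}(\mathbb R))$ be supported in a bounded interval in $x$. For small $T$, the problem*
$$z_t+cz_x+zz_x+z_{xxx}=F,\qquad z(0)=0, \tag{5.5}$$
*has a solution $z\in C([0,T];H^s(\mathbb R))$ with $z_x\in L^4(0,T;L^\infty(\mathbb R))$ and*
$$\lim_{R\to\infty}\frac1R\int_0^T\!\!\int_{|x|\le R}z_x^2\,dx\,dt=0. \tag{5.6}$$

*Proof.* The change $x\mapsto x-ct$ reduces the problem to $c=0$. Choose $\beta\in C_c^\infty(\mathbb R)$ with $\beta(x)F=F$.

By (5.2), multiplication by $\beta$ maps $X^{0,b'}$ into $L^2_tH^1_x$. It also maps $X^{-1,b'}$ into $L^2_tL^2_x$, since elements of $X^{-1,b'}$ have the form $\partial_xf_1+f_2$ with $f_i\in X^{0,b'}$. By interpolation it maps $X^{-s,b'}$ into $L^2_tH^{1-s}_x$. It is also bounded on $X^{-s,0}=L^2_tH^{-s}_x$. A second interpolation shows that it maps
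$$X^{-s,1-b'}\to L^2_tH^{\theta-s}_x,\qquad\theta=(1-b')/b' .$$
Take $b'$ so close to $1/2$ that $s-\theta\le\sigma-1$. By duality, $F\in X^{s,b'-1}$.

Now (5.3) and (5.4) give a solution in $X^{s,b}$ by contraction, and (5.2) gives its regularity. To prove (5.6), split $z$ at the frequency $|\xi|=M$. The low-frequency part lies in $L^2_tH^1_x$ and contributes nothing to the limit. By (5.2), the contribution of the other part tends to zero as $M\to\infty$, uniformly in $R$. ∎

**Statement 5.2.** *For small $T$, the function $v$ coincides on $x\le-2a$ with a solution given by Statement 5.1.*

*Proof.* Let $K=[-2a,-a]$ and $J=(\tau/2,\tau)$, where $0<\tau\le T$. On $K$ we have $U=E=0$, and hence
$$\rho_{xxxx}=-\rho_{tx}-\big(c\rho+\tfrac12\rho^2\big)_{xx}.$$
For $k\ge0$, the product and interpolation inequalities give
$$\|\rho^2\|_{H^k(K)}\lesssim\|\rho\|_{L^\infty(K)}\|\rho\|_{H^k(K)}\lesssim\|\rho\|_{L^2(K)}\|\rho\|_{H^{k+1}(K)} . \tag{5.7}$$
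Thus (4.2) and (4.3) imply
$$\|\rho\|_{L^2(J;H^1(K))}\lesssim\tau^\nu,\qquad \|\rho\|_{L^2(J;H^4(K))}\lesssim\tau^{\nu-3/2}.$$
By interpolation, $\|\rho\|_{L^2(J;H^{1+\sigma}(K))}\lesssim\tau^{\nu-\sigma/2}$. We sum over $\tau=2^{-k}T$, using $\sigma<2\nu$, and apply (5.7) again. The result is
$$\rho\in L^2(0,T;H^{1+\sigma}(K)),\qquad \rho^2\in L^2(0,T;H^\sigma(K)).$$

Let $\zeta$ be smooth, equal to $1$ near $(-\infty,-2a]$ and to $0$ near $[-a,\infty)$. Then $\zeta\rho$ solves (5.5) with
$$F=[\partial_x^3+c\partial_x,\zeta]\rho+\tfrac12(\zeta^2\rho^2)_x-\tfrac12\zeta(\rho^2)_x .$$
This function is supported in $K$ and belongs to $L^2(0,T;H^{\sigma-1})$. Extend it by zero in $t$, and let $z$ be the solution from Statement 5.1.

It remains to show that $d=\zeta\rho-z$ vanishes. We have $d\in L^\infty_tL^2_x\cap L^2_tH^1_{\rm loc}$ and $\|d(t)\|\to0$ as $t\to0$. Also, $d$ solves (3.3) with $V=c+z$, $Q=d^2/2$ and $H=0$. Since $(Vd+Q)_x\in L^1_tL^2_{\rm loc}$, mollification in $x$ justifies the integrated form of (3.4) for $\varphi\in C_c^\infty$:
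$$\int\varphi d(t)^2=\int_0^t\!\!\int\Big(-3\varphi'd_x^2+\tfrac23\varphi'd^3+\big(\varphi'''+\varphi'(c+z)-\varphi z_x\big)d^2\Big).$$

Take $\varphi=\varphi_0(x/R)$, where $\varphi_0$ has the properties required of $\psi$ and, in addition, $\varphi_0'=\gamma^2$ on $x<0$ with $\gamma$ smooth. On $[R,2R]$ we have $d=-z$, so the terms with derivatives of $\varphi$ tend to zero by (5.6). On $[-2R,-R]$, writing $\gamma_R=\gamma(x/R)$, we have
$$\int\gamma_R^2|d|^3\le\|d\|\,\|\gamma_Rd\|\,\|\gamma_Rd\|_\infty\le\int\gamma_R^2d_x^2+C .$$
The terms with derivatives of $\varphi$ are therefore bounded above by $C/R$ there. Letting $R\to\infty$ gives
$$\|d(t)\|^2\le\int_0^t\|z_x\|_\infty\|d\|^2\,d\tau .$$
Hence $d=0$. ∎

## 6 Blow-up on the half-line

We call $u$ a *regular solution* of (1.1), (1.2) on $[0,T']$ if it has the following properties:

- $u\in C([0,T'];L^2(\mathbb R_+))$, and $u\in L^2(0,T';H^3(0,R))$ for every $R$;
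- the equation and the boundary condition hold almost everywhere;
- no energy comes in from infinity, in the sense that
$$\lim_{R\to\infty}\frac1R\int_0^{T'}\!\!\int_0^Ru_x^2\,dx\,dt=0. \tag{6.1}$$

In particular, every solution in $C([0,T'];H^3(\mathbb R_+))$ is regular.

**Theorem 6.1.** *Let $c\in\mathbb R$, $a>0$ and $0\le s<1$. There are $T>0$ and $u\in C([0,T);H^s(\mathbb R_+))$ with the following properties.*

*(i) The function $u$ is a regular solution of (1.1), (1.2) on $[0,T']$ for every $T'<T$. The functions $u,u_x,u_{xx}$ are continuous on $[0,\infty)\times[0,T)$.*

*(ii) As $t\to T$,*
$$(T-t)\,u(\cdot,t)\to(a-x)_+\quad\text{in }L^2(\mathbb R_+),\qquad\text{so that}\qquad \|u(t)\|\sim\frac{\sqrt{a^3/3}}{T-t}.$$

*(iii) For every $T'<T$ there are $\varepsilon_0,C>0$ such that every regular solution $\tilde u$ on $[0,T']$ with $\|\tilde u(0)-u(0)\|\le\varepsilon_0$ satisfies*
$$\sup_{0\le t\le T'}\|\tilde u(t)-u(t)\|\le C\|\tilde u(0)-u(0)\| .$$
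*In particular, $u$ is the only regular solution with its initial value.*

*Proof.* We may assume $s>3/4$. Choose $p>2$ and $\sigma$ satisfying (5.1). Take $v=U+\rho$ from Statement 4.1 on $(-\infty,a)$, and define $u$ by (1.3).

Statement 4.1 gives the required regularity on bounded intervals. Statements 5.1 and 5.2 give it on $x\ge3a$, together with (6.1). This proves (i) and the continuity in $H^s$. It also shows that
$$u\in L^\infty\big(\mathbb R_+\times(0,T')\big),\qquad u_x\in L^4\big(0,T';L^\infty(\mathbb R_+)\big). \tag{6.2}$$
Property (ii) is (4.13). Property (iii) is proved in Section 7. ∎

If regular solutions $\tilde u_k$ exist on $[0,T]$ and $\tilde u_k(0)\to u(0)$ in $L^2$, then (ii) and (iii) force $\sup_t\|\tilde u_k(t)\|\to\infty$. Thus approximation by smoother solutions cannot produce a global flow either.

**Corollary 6.2.** *Let $c=0$ and $0\le s<1$. Then (1.1), (1.2) has solutions which blow up in $L^2$ in finite time and whose initial data are arbitrarily small in $H^s(\mathbb R_+)$.*

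*Proof.* The function $\lambda^2u(\lambda x,\lambda^3t)$ solves the same problem and blows up at time $\lambda^{-3}T$. Its initial $H^s$ norm is $O(\lambda^{3/2})$ as $\lambda\to0$. ∎

This happens although for $c=0$ the linear problem dissipates the $L^2$ norm.

## 7 Proof of stability

We now prove part (iii) of Theorem 6.1. In this section constants may depend on $u$ and $T'$.

The difference $d=\tilde u-u$ solves (3.3) on $\mathbb R_+$ with $V=c+u$, $Q=d^2/2$ and $H=0$, and it satisfies $d_{xx}(0,t)=0$. Integrate (3.4), using (3.5), with the weight
$$\varphi=(2-e^{-x})\,\psi(x/R).$$
Since $d$ is bounded in $L^2$, we have $\int_R^{2R}|d|^3\le C_d\big(1+\int_R^{2R}d_x^2\big)$. By (6.1), all terms containing derivatives of $\psi$ therefore disappear as $R\to\infty$. At $x=0$ we have $\varphi=\varphi'=1$ and $-d_x^2-2dd_x\le d^2$.

Put
$$y=\int_0^\infty(2-e^{-x})d^2\,dx,\qquad \mathcal K=\int_0^\infty e^{-x}d_x^2\,dx .$$
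The function $\mathcal K$ is integrable in time by (6.1). Using (6.2), we obtain
$$y(t)+3\int_0^t\mathcal K\le y(0)+C\int_0^t\Big((1+\|u_x\|_\infty)y+\int_0^\infty e^{-x}|d|^3\,dx+\big(d^2+|d|^3\big)\big|_{x=0}\Big).$$
We have $\sup e^{-x}d^2\lesssim y+(y\mathcal K)^{1/2}$ and $\int e^{-x}|d|^3\le y\sup e^{-x/2}|d|$. By Young's inequality, the cubic integral and the boundary terms are at most $\eta\mathcal K+C_\eta(y+y^3)$. Hence
$$y(t)\le y(0)+C\int_0^t\big((1+\|u_x\|_\infty)y+y^3\big)\,d\tau .$$
As long as $y\le1$, Gronwall's lemma and (6.2) give $y(t)\le Cy(0)$. If $y(0)$ is small, this bound holds on all of $[0,T']$ by continuity. Theorem 6.1 is proved. ∎

## 8 Two problems on a finite interval

Consider (1.1) on $(0,L)$ with either of the following sets of conditions:
$$u_{xx}(0,t)=0,\qquad u(L,t)=0,\qquad u_x(L,t)=h(t), \tag{8.1}$$
$$u_{xx}(0,t)=0,\qquad u_{xx}(L,t)=0,\qquad u_x(L,t)=h(t). \tag{8.2}$$
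They correspond to $\mathcal B_3$ and $\mathcal B_4$, and the second is the control system of [5]. If the first condition in (8.1) is replaced by $u(0,t)=0$, the energy identity gives $\|u(t)\|^2\le\|u(0)\|^2+\int_0^th^2$. For (8.1) and (8.2) there is no bound of this kind.

**Theorem 8.1.** *Let $c\in\mathbb R$, $L>0$, $0\le s<1$ and $\varepsilon>0$. For each of (8.1) and (8.2) there are $T>0$, $u_0\in H^3(0,L)$ and $h$ with $\|h\|_{H^{s/3}(0,T)}\le\varepsilon$ such that the problem with initial value $u_0$ has a solution*
$$u\in C([0,T);C^2[0,L])\cap L^\infty_{\rm loc}([0,T);H^3(0,L))$$
*satisfying*
$$(T-t)\,u(\cdot,t)\to(L/2-x)_+\quad\text{in }L^2(0,L)\quad\text{as }t\to T .$$
*Consequently, neither the problem with $\mathcal B_3$ nor the problem with $\mathcal B_4$ is globally well-posed in $H^s(0,L)$ with boundary data in the natural spaces.*

*Proof.* Take $a=L/2$ and $p>2$ with $s<2\nu$. Apply Statement 4.1 on $(-a,a)$, with $m=0$ for (8.1) and $m=2$ for (8.2). Define $u$ by (1.3). Since $U$ vanishes near $-a$, the boundary conditions hold with $h(t)=-q(T-t)$. The regularity of $u$ follows from Statement 4.1, and the limit is (4.13).

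Write $q=\sum_kq_k$ using a smooth dyadic partition of unity, where $q_k$ is supported in $t\sim\tau_k=2^{-k}T$. By (4.4),
$$\|q_k\|_{L^2(0,T)}\lesssim\tau_k^\nu,\qquad \|q_k\|_{H^1(0,T)}\lesssim\tau_k^{\nu-3/2}.$$
Interpolation gives $\|q_k\|_{H^{s/3}(0,T)}\le C_T\tau_k^{\nu-s/2}$. The series therefore converges in $H^{s/3}(0,T)$. Its partial sums vanish near $t=0$, so the restriction norm of $q$ on $(0,T_1)$ tends to zero with $T_1$. Replacing $T$ by a small $T_1$ makes $h$ as small as required.

Since $s/3<1/2$, the function $h$ can be extended by zero beyond $T$ within $H^{s/3}$. The data are compatible at $t=0$, because they are traces of $u$. Finally, (4.5) and (4.6) hold for both sets of boundary conditions [1, Section 2]. Applied to the difference of two solutions, they give uniqueness in $C_tL^2_x\cap L^2_tH^1_x$. Hence $u$ is the solution of the local theory, and it cannot be continued to time $T$. ∎

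## 9 Conclusion

The cubic boundary flux allowed by the condition $u_{xx}(0,t)=0$ can drive a real KdV solution to infinite $L^2$ norm in finite time. On the half-line this requires no forcing, and on an interval one small input is enough.

Our restriction $s<1$ comes from two requirements. Dispersion is a lower-order term for the profile only when $p>2$, while the estimates of the correction require $s<2/p$. We do not know whether blow-up occurs for $s\ge1$, or on a finite interval with $h=0$. The method gives no information about the Colin–Ghidaglia problem $\mathcal B_2$.
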